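# Sliding windows over deterministic context-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sliding window algorithm maintains a word under insertions and deletions at its ends, and reports whether the word belongs to a fixed language. Ganardi, Jachiet, Lohrey and Schwentick achieved constant time per operation for visibly pushdown languages. They asked whether constant time is also possible for operator precedence languages and for deterministic one-counter languages, and whether time $n^{1-\varepsilon}$ is possible for all deterministic context-free languages. We answer all three questions. Operator precedence languages admit constant worst-case time, and deterministic context-free languages admit worst-case time $O(\sqrt n)$. Some deterministic one-counter language requires time $\Omega(\log n/(\log\log n)^2)$, unconditionally, even with amortization and randomization. The proofs build on the multistack, a data structure recently introduced for earliest query answering over streamed trees.

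## 1 Introduction

Logs, execution traces and message streams are often examined through a window of recent data. The properties of interest may involve nesting, counting or arithmetic expressions, which calls for a parser. A deterministic parser runs in linear time, but restarting it whenever the window moves is too slow. The measure that matters is **latency**, the worst-case time spent on one operation.

The difficulty lies at the left end of the window. Deleting the first letter can change every later step of the parser, so an algorithm must be ready for **runs from many starting positions at once**.

Gienieczko, Muñoz, Murlak and Paperman [10] met a similar difficulty in querying streamed trees, where every candidate answer has its own run. Their *multistack* groups runs into **buckets of equal colour**, where a colour is the bounded information that determines the next move. It advances whole buckets, and it **logs their merges** so that a later pop can undo them. We apply this idea to sliding windows.

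**Our contribution.** We answer three questions of Ganardi, Jachiet, Lohrey and Schwentick [9, Section 5], for windows of length at most $n$.

| Languages | Latency known from [9] | Question in [9] | Our answer |
|---|---|---|---|
| deterministic context-free | $O(n/\log n)$ | $n^{1-\varepsilon}$? | yes: $O(\sqrt n)$ |
| operator precedence | $O(1)$ for the visibly pushdown subclass | $O(1)$? | yes |
| deterministic one-counter | $O(\log n)$ | reducible to $O(1)$? | no: $\Omega(\log n/(\log\log n)^2)$ |

The first question was asked for a window of fixed length moving in one direction. Our algorithms allow arbitrary insertions and deletions at both ends.

Each result uses a variant of the multistack. For operator precedence languages we add constant-time access to individual runs. For deterministic context-free languages we let different buckets push and pop at different moments. For the lower bound we show that one counter simulates a multistack with polynomially many colours, and prove that such a multistack is inherently slow.

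**Structure of the paper.** Section 2 gives the definitions and states the results. Section 3 treats finite automata, and Section 4 applies this to operator precedence languages. Section 5 handles all deterministic context-free languages, using a data structure implemented in Section 6. Section 7 proves the lower bound. Sections 8 and 9 discuss earlier work and remaining questions.

## 2 Preliminaries and problem statement

We write $[N]=\{0,\dots,N-1\}$. Logarithms are binary. Constants may depend on the language.

**Sliding windows.** The *window* is a word over $\Sigma$, initially empty. An *update* inserts or deletes one letter at either end. A *query* asks whether the window belongs to a fixed language $L$. We denote by $n\ge2$ the largest length reached so far. This is the two-way variable-size model of [9], the most general one considered there.

**Model of computation.** Our algorithms are deterministic and run on a RAM with words of $O(\log n)$ bits. The lower bound holds in the stronger *cell-probe model*. Its cells and addresses have $\kappa=O(\log n)$ bits, and only the memory persists between operations. The cost is the number of *probes*, each of which reads a cell and may overwrite it.

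**Pushdown machines.** A *machine* has finite sets $Q$ of states and $\Gamma$ of stack symbols, and a total function
$$\delta:Q\times(\Sigma\cup\{\dashv\})\times\Gamma\to Q\cup(Q\times\Gamma^+).$$
Stacks are written top first. Suppose the state is $q$, the next letter is $a$, and the top symbol is $X$.

- If $\delta(q,a,X)=p$, the machine makes a *pop move*: it removes $X$ and enters $p$ without consuming $a$.
- If $\delta(q,a,X)=(p,\gamma)$, it makes a *read move*: it replaces $X$ by $\gamma$, enters $p$ and consumes $a$.

The initial stack is a symbol $\bot$, and every move on $\bot$ is a read move with $\gamma\in\Gamma^*\bot$. A word $w$ is accepted if consuming $w{\dashv}$ from the initial configuration leads to a final state.

Every deterministic context-free language has such a machine. Take a deterministic pushdown automaton that scans every input completely and never removes its bottom symbol [12, Lemma 10.3]. Let it remember whether it has visited a final state since the last letter, and report this bit on reading $\dashv$. To define $\delta(q,a,X)$, run it from state $q$ on the stack $X$ with next letter $a$. If it empties this stack before reading $a$, we get a pop move. If it reads $a$, leaving $\gamma$, we get a read move; an empty $\gamma$ is replaced by a dummy symbol that is always popped without changing the state. Triples on which it blocks, diverges or removes $\bot$ are unreachable, and get the read move $(q,X)$.

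**Operator precedence languages.** Consider a context-free grammar in which no right-hand side is empty or contains two adjacent nonterminals. For terminals $a,b$, write

- $a\doteq b$ if some right-hand side contains $ab$ or $aAb$, with $A$ a nonterminal;
- $a\lessdot b$ if some right-hand side contains $aA$, and $A$ derives a sentential form whose first terminal is $b$;
- $a\gtrdot b$ if some right-hand side contains $Ab$, and $A$ derives a sentential form whose last terminal is $a$.

If at most one relation holds for each pair, the generated language, with or without the empty word, is an *operator precedence language* [8].

We can now state our results.

**Theorem 1.** Every deterministic context-free language has a sliding window algorithm with latency $O(\sqrt n)$ that uses $O(n)$ words.

**Theorem 2.** Every operator precedence language has a sliding window algorithm with latency $O(1)$ that uses $O(n)$ words.

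**Theorem 3.** There is a real-time deterministic one-counter automaton with three states whose language requires $\Omega(\log n/(\log\log n)^2)$ probes per operation. This holds for expected amortized cost, even if each answer may be wrong with probability $1/3$.

## 3 Warmup: finite automata

We begin with runs that have no stack, so that the colour of a run is its state. Fix a finite set $S$ and a partial transition function $\tau:S\times\Delta\rightharpoonup S$. For $z\in\Delta^*$ and $0\le i\le j\le|z|$, define $\mathrm{run}(i,j,s)=(h,s')$ as follows: $h\in\{i,\dots,j\}$ is the largest index such that the run from $s$ on $z_{i+1}\cdots z_h$ is defined, and $s'$ is the state it reaches.

**Lemma 1.** One can maintain $z$ in linear space under appending and deleting a last letter, and answer $\mathrm{run}$ queries, in constant worst-case time per operation.

*Proof.* For every position $i$ and state $s$ we keep an element $(i,s)$, standing for the run started in $s$ after position $i$. The elements form a forest with parent pointers, whose trees are the buckets of runs that have merged.

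For every $j\le|z|$ we log an ordered list $L_j$. It contains the roots whose runs were alive when the word had length $j$, together with their states at that time. These states are distinct. The list $L_0$ consists of the elements $(0,s)$.

To append $a$ to a word of length $j$, obtain $L_{j+1}$ from a copy of $L_j$ in three steps.

1. A root in state $s$ moves to $\tau(s,a)$ if this is defined. Otherwise it leaves the list and receives the label $(j,s)$.
2. For each $s$, a new root $(j+1,s)$ in state $s$ joins the end of the list.
3. Every root with the same state as an earlier root becomes a child of the first such root, and leaves the list.

To delete this letter, discard $L_{j+1}$ and the new elements, and erase the parents and labels of the members of $L_j$. This restores the structure exactly. Both operations take constant time, and we may analyse the structure as if it had been built by appends alone.

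The *rank* of a non-root is its position in the list just before the step 3 that gave it a parent. Ranks are at most $2|S|$. The parent stood earlier in that list, and positions never increase. So if the parent later becomes a non-root, its rank is smaller. Hence the forest has depth at most $2|S|$.

To answer $\mathrm{run}(i,j,s)$, inspect the path from $(i,s)$ to its root. If the run is alive at $j$, the lowest node of this path that occurs in $L_j$ was its root at that time, and $L_j$ gives its state. Otherwise no node of the path occurs in $L_j$, and the label of the root is the answer. ∎

A *two-tape automaton* has states $S=S_1\uplus S_2$, an initial state and a total transition function. In a state of $S_k$ it reads the next letter of tape $k$, and it halts if there is none.

**Lemma 2.** The halting state of a two-tape automaton can be maintained in linear space and constant worst-case time under appending and deleting last letters on either tape.

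*Proof.* Apply Lemma 1 to each tape $k$, with the transition function restricted to $S_k$. A *turn* is the initial configuration, or a configuration entered by a step that changes the active tape. We maintain the sequence of turns. From any turn, one $\mathrm{run}$ query finds the next turn or the halting state.

Appending a letter to tape $k$ extends the computation. The extension is either empty, or consists of one step reading the new letter followed by steps on the other tape. Thus an append adds at most two turns at the end of the sequence, and a deletion removes at most two.

After any update, discard the last two turns, always keeping the initial one. The remaining turns are valid and at most four are missing. A constant number of queries recovers them and the halting state. ∎

## 4 Operator precedence languages

We split the window in two, parse each half as far as possible, and combine the results using Lemma 2.

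Fix an operator precedence grammar. Put $a\lessdot b$ for all unrelated pairs of terminals, and add delimiters with ${\vdash}\lessdot a\gtrdot{\dashv}$ for every terminal $a$.

A *value* is a blank or a set of nonterminals. An *operator* is a delimiter, or a sequence $a_1V_1a_2\cdots V_{k-1}a_k$ of terminals and values with $a_i\doteq a_{i+1}$ for all $i<k$. Operators with more terminals than any right-hand side are identified if they have the same first and last letters. So there are finitely many operators. We compare two operators by the last letter of the left one and the first letter of the right one.

A *form* is an alternating sequence $o_1V_1o_2\cdots o_k$ of operators and values. A word is regarded as a form with blanks between its letters. Forms are rewritten by two rules.

- **Fuse.** If $o\doteq o'$, replace $o\,V\,o'$ by the single operator $oVo'$.
- **Reduce.** If $o\lessdot o'\gtrdot o''$, replace $o\,V\,o'\,V'\,o''$ by $o\ \mathrm{red}(Vo'V')\ o''$.

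Here $\mathrm{red}(Vo'V')$ is the set of nonterminals that derive, by unit rules followed by one further rule, a word obtained from $Vo'V'$ by erasing blanks and choosing a member of every other value.

**Lemma 3.** Every form $f$ rewrites to a unique irreducible form $\mathrm{nf}(f)$. For a nonempty word $w$ we have $\mathrm{nf}({\vdash}w{\dashv})={\vdash}V{\dashv}$, and $w\in L$ if and only if $V$ contains the start symbol.

*Proof.* Every step decreases the number of operators. Two different applicable steps commute. For two fusions this is associativity. A reduction shares with another step at most a neighbouring operator, whose relevant end letter that step preserves. This gives uniqueness.

If a delimited form has an inner operator, its sequence of relations starts with $\lessdot$ and ends with $\gtrdot$, so some rule applies. Hence the normal form is ${\vdash}V{\dashv}$.

By induction, every nonterminal in a value derives the factor that the value replaced. Conversely, contract a derivation tree of $w$ bottom-up. By the definition of the relations, the terminals of each contracted right-hand side are linked by $\doteq$, preceded by $\lessdot$ and followed by $\gtrdot$. So fusions and reductions simulate the contraction, and put the start symbol in $V$. ∎

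**Lemma 4.** Under appending and deleting last letters of $v$, the word $\mathrm{nf}(v{\dashv})$ can be maintained in linear space and constant worst-case time. Each update changes only a suffix of bounded length.

*Proof.* The empty word and one-letter words are immediate. In general, irreducibility gives $\mathrm{nf}(v)=o_1V_1\cdots o_k$ with
$$o_1\gtrdot\cdots\gtrdot o_i\lessdot\cdots\lessdot o_k$$
for some $i$. Store $o_1V_1\cdots o_i$ in an array. Store the pairs $(V_{t-1},o_t)$ for $t=k,k-1,\dots,i+1$ in a linked list of immutable cells.

Appending a letter $b$ starts a *cascade* with a blank value $V$. While the list has a first cell $(V',o)$ with $o\gtrdot b$, we remove that cell and set $V:=\mathrm{red}(V'oV)$.

In each cell we tabulate, for all $V$ and all $b\in\Sigma\cup\{\dashv\}$, where the cascade started there stops and with which value. The table of a new cell is computed in constant time from the table of its successor. So a cascade costs one lookup.

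Let $o$ be the last operator after the cascade.

- If $o\doteq b$, replace $o$ by $oVb$. This replaces the first cell by a new one, or changes the end of the array if the list is empty.
- If $o\lessdot b$, add the cell $(V,b)$.
- If $o\gtrdot b$, the list is empty, and we append $Vb$ to the array.

The result represents $\mathrm{nf}(vb)$. We log the constantly many changes, and undo them when $b$ is deleted.

Finally, $\mathrm{nf}(v{\dashv})$ is the array followed by $V{\dashv}$, where $V$ is the result of the cascade for $\dashv$. ∎

*Proof of Theorem 2.* First suppose that the window is $uv$ and that no deletion crosses the boundary between $u$ and $v$. By Lemma 4 and its mirror image, we maintain two tapes: $\mathrm{nf}({\vdash}u)$ written backwards, and $\mathrm{nf}(v{\dashv})$. All consecutive operators are related by $\lessdot$ in $\mathrm{nf}({\vdash}u)$, and by $\gtrdot$ in $\mathrm{nf}(v{\dashv})$.

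A two-tape automaton finishes the parse. Its state holds a factor $p\,V\,o$ of the current form. Initially $p$ and $o$ are the first symbols of the two tapes and $V$ is blank.

- If $p\lessdot o$, it reads a value and an operator from the right tape and reduces $o$.
- If $p\gtrdot o$, it reads a value and an operator from the left tape and reduces $p$.
- If $p\doteq o$, it fuses them, reads a value and an operator from each tape, and reduces the fused operator.

All relations to the left of the held factor remain $\lessdot$, and all those to its right remain $\gtrdot$, so these steps are legal. The automaton halts holding ${\vdash}V{\dashv}$. Lemmas 2 and 3 now give constant latency.

We remove the assumption by rebuilding in the background, as in [9, 16]. Keep the window in a doubly linked list with a pointer to its middle. Divide the updates into phases. A phase that starts with $n_0$ letters lasts $b=\lceil(n_0+1)/10\rceil$ updates, and the next phase lasts at most $2b$.

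If $n_0\ge100$, start a new structure whose boundary is the current middle. At each update, feed it up to ten more letters on each side. A side that has reached its end of the window follows the updates at that end. The structure is complete when the phase ends, and answers the queries of the next phase. Since $3b<\lfloor n_0/2\rfloor$, no deletion crosses its boundary during its lifetime.

If $n_0<100$, the window has bounded length throughout the next phase, and we parse it directly. The same holds in the first phase. At most two structures exist at a time, so two memory areas used alternately suffice. ∎

## 5 Deterministic context-free languages

Fix a machine as in Section 2. Runs from different positions may now disagree about when to push and when to pop.

### 5.1 Data structure

An *asynchronous multistack* holds a set of elements, each with a state and a private nonempty stack. It supports three operations.

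- **Insert** an element with a given state and a given one-symbol stack.
- **Multi-step** on a letter $a$. Every element moves according to $\delta$ until it consumes $a$ or empties its stack. An element that empties its stack is removed and reported together with its state.
- **Freeze**, which is the last operation. It produces a word $Z\in\Gamma^*$ and a directory of the remaining elements.

**Lemma 5.** A sequence of $m\ge2$ operations takes total time and space $O(m)$, and $|Z|=O(m)$. Given a remaining element, the directory returns in time $O(\log m)$ its state and its stack, the latter as a concatenation of $O(\log m)$ factors of $Z$.

We prove this in Section 6.

### 5.2 Algorithm

We first index a fixed word so that it can be tested in any context.

**Lemma 6.** A word $x$ can be preprocessed in linear time so that, given $u$ and $v$, one decides whether $uxv\in L$ in time $O(|u|+|v|+\log(|x|+2))$.

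*Proof.* For empty $x$, simulate the machine. Otherwise, for $i=0,\dots,|x|-1$, insert an element $(i,q,X)$ with state $q$ and stack $X$ for all $q$ and $X$, and then multi-step on $x_{i+1}$. If an element $e$ is reported with state $p$ during the multi-step on $x_{j+1}$, record $\mathrm{exit}(e)=(j,p)$. Note that $j<|x|$ and that $e$ has not consumed $x_{j+1}$.

Then freeze. For each $a\in\Sigma\cup\{\dashv\}$, build the structure of Lemma 1 on $Z$ for the partial function $\tau_a(q,X)=\delta(q,a,X)$, defined when this is a pop move. All of this takes linear time.

A query has three stages.

*Reading $u$.* Simulate the machine. Each read move adds boundedly many symbols and each pop move removes one. So the time and the resulting stack height are $O(|u|+1)$.

*Reading $x$.* Set $i=0$. Let $q$ be the current state and $X$ the top symbol. If $\mathrm{exit}(i,q,X)=(j,p)$, remove $X$, set $(i,q):=(j,p)$, and repeat. This is correct because the machine sees nothing below $X$ until the private stack of $(i,q,X)$ is empty.

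Elements with $X=\bot$ have no exit. So after $O(|u|+1)$ repetitions we reach an element that survives to the end of $x$. Adopt its state, and replace $X$ by its stack as returned by the directory. The whole stack is now a list of $O(|u|+\log(|x|+2))$ *items*, each a symbol or a factor of $Z$.

*Reading $v{\dashv}$.* If the top item is a symbol, make one move. Suppose it is a factor $Z_{i+1}\cdots Z_j$, the state is $q$ and the next letter is $a$. Compute $\mathrm{run}(i,j,q)=(h,p)$ for $\tau_a$ and enter $p$. If $h=j$, remove the item. Otherwise make the read move on $Z_{h+1}$, keeping $Z_{h+2}\cdots Z_j$ as an item beneath the new symbols.

Each step of this stage takes constant time. It either removes an item, or consumes a letter and adds boundedly many items. The time bound follows. ∎

*Proof of Theorem 1.* Keep the window in a doubly linked list and divide the updates into phases. A phase that starts with $n_0$ letters lasts $b=\lceil\sqrt{n_0+1}\rceil$ updates. The next phase lasts at most $\lceil\sqrt{b^2+b}\rceil\le2b$ updates.

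At the start of a phase, let the *core* $x$ be the window without its first and last $3b$ letters. If $n_0\le6b$, let it be empty. No update in this phase or the next touches the core. Spread the preprocessing of Lemma 6 over the $b$ updates of this phase, at cost $O(b)$ each.

Throughout the next phase the window has the form $uxv$ with $|u|+|v|\le9b$. So Lemma 6 answers a query in time $O(b)=O(\sqrt n)$. The first phase uses an empty core. At most two indexes exist at a time, so the space is $O(n)$. ∎

## 6 Data structure implementation

**Intuition.** Elements that have just made the same read move behave alike until the symbols written by that move are gone. They can share these symbols, provided we remember which groups were merged beneath them. In [10], all buckets undo their merges together. Here each bucket must undo its own merge when it pops, so we attach the log to the shared stack symbol.

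**Formal definition.** We keep a forest whose leaves are the elements. Inner nodes carry stack symbols, roots also carry states, and the children of a node form a linked list. We maintain the following invariant.

> The state of an element is that of its root. Its stack is the sequence of symbols on the path from the root to its parent.

*Insert* creates a root with one leaf.

*Multi-step* on $a$ uses an initially empty bucket $B[p,\gamma]$ for each of the finitely many read moves $(p,\gamma)$. Put all roots, with their states, on a worklist. Repeatedly take a pair $(y,q)$ from it, delete the node $y$, and proceed as follows.

1. If $y$ is a leaf, report it with state $q$.
2. If $y$ carries $X$ and $\delta(q,a,X)=p$, put each child of $y$ on the worklist with state $p$.
3. If $y$ carries $X$ and $\delta(q,a,X)=(p,\gamma)$, concatenate its list of children to $B[p,\gamma]$.

When the worklist is empty, create for each nonempty bucket $B[p,\gamma]$ a path spelling $\gamma$. Its first node is a root with state $p$, and the bucket becomes the list of children of its last node.

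*Freeze* computes parent pointers and a heavy path decomposition [19], in which each inner node is joined to a child with the largest subtree. The word $Z$ lists the symbols of each heavy path consecutively, top first. Each inner node stores its position in $Z$ and the top of its heavy path.

**Proof of correctness (Lemma 5).** All elements below a worklist entry $(y,q)$ are in state $q$, have not consumed $a$, and have the stacks spelled by the paths from $y$. Case 1 therefore handles exactly the empty stacks. Case 2 performs the common pop move. Case 3, together with the new path, performs the common read move. So the invariant is preserved.

Every operation creates boundedly many nodes. Every node put on the worklist is deleted, and list concatenation takes constant time. Charging the work to the creation and deletion of nodes gives total time $O(m)$. Freezing is linear as well.

Subtree size at least halves whenever a downward path leaves a heavy path. So a root-to-leaf path consists of $O(\log m)$ prefixes of heavy paths. These give the required factors of $Z$, and we find them by climbing from the leaf. ∎

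## 7 One-counter languages

### 7.1 Intuition

Regard the value of a counter as a colour. The left end of the window selects an element by setting its initial colour. Appending a suitable word applies a function to the colours of all elements, and deleting that word restores the old colours. These are the multi-push and multi-pop of [10], now with polynomially many colours.

We nest these operations at $\Theta(\log n/\log\log n)$ time scales. At every scale, an algorithm would need $\Omega(\log n)$ bits per query to learn the current colours. A query, however, returns only one bit. We make it a random hash of the colour, with the hash function revealed shortly before it is used. We then show that a small set of cells cannot serve many choices of hash functions.

### 7.2 Formal definition

**The automaton.** The states are $\mathsf{wait}$, $0$ and $1$. The letters are $\mathtt d_0,\mathtt d_1,\mathtt i_0,\mathtt i_1,\#$. For $b\in\{0,1\}$:

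- in state $\mathsf{wait}$, the letter $\mathtt d_b$ decrements the counter if it is positive, and otherwise leads to state $b$;
- in state $b$, the letter $\mathtt i_b$ increments the counter, and $\#$ leads to $\mathsf{wait}$.

In all other cases nothing changes. The automaton starts in state $0$ with counter $0$, and accepts in state $1$.

*Colour $x$* is the configuration $(\mathsf{wait},x)$. The prefix $\mathtt i_0^x\#$ leads to colour $x$. For $g:[N]\to\{0,1\}$, the word $D_g=\mathtt d_{g(0)}\cdots\mathtt d_{g(N-1)}$ leads from colour $x\in[N]$ to state $g(x)$.

**Lemma 7.** For every $f:[N]\to[N]$ there is a word $U_f$ that leads from colour $x$ to colour $f(x)$ for all $x\in[N]$. Its length depends only on $N$ and is $O(N\log N)$.

*Proof.* Let $g:[N]\to\{0,1\}$, and let $p:[N]\to[N]$ be nonincreasing on each of $g^{-1}(0)$ and $g^{-1}(1)$. Insert $N$ copies of $\mathtt i_0$ and $N$ copies of $\mathtt i_1$ into $D_g$, so that exactly $p(x)$ copies of $\mathtt i_{g(x)}$ follow the letter of $D_g$ with index $x$. Monotonicity makes this possible. Appending $\#$ gives a word of length $3N+1$ that realizes $p$.

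If $p$ is instead nondecreasing on both sets, realize $x\mapsto N-1-p(x)$ and then $y\mapsto N-1-y$.

For general $f$, radix sort $[N]$ by the keys $f(x)$. Each of the $\lceil\log N\rceil$ passes is a stable partition, hence a permutation that is increasing on each of two sets. If $\pi$ is their composition, then $f\circ\pi^{-1}$ is nondecreasing. Concatenate the words for the passes and for $f\circ\pi^{-1}$. ∎

**The operations.** For large $n$, put
$$\ell=\lceil\log n\rceil,\qquad r=\lfloor\ell/4\rfloor,\qquad k=2^r,\qquad\beta=\ell^2,\qquad h=\lfloor\ell/(4\log\beta)\rfloor,$$
$$N_j=32k\beta^j,\qquad M_j=k\beta^{j+2}.$$
Thus $h=\Theta(\log n/\log\log n)$ and $N_{j+2}=32M_j$.

Take a complete $\beta$-ary tree of height $h$, with leaves at height $0$. Each leaf has $\beta^2$ *rounds* of $k$ queries each, so a node of height $j$ has $M_j$ queries below it. Number all queries $t=0,1,\dots$ from left to right. Draw the following *tables* independently and uniformly:

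- for each node $v$ of height $j$, a $\beta$-to-one map $f_v:[N_{j+1}]\to[N_j]$;
- for each round, a map $g:[N_0]\to\{0,1\}$.

The *segment* of $v$ appends $U_{f_v}$ on the right, executes the segments of its children (or its rounds, if $v$ is a leaf), and deletes $U_{f_v}$. A round appends $D_g$, executes its queries, and deletes $D_g$. The whole sequence inserts $\#$ and then executes the segment of the root. Before query $t$, the part to the left of the first $\#$ is adjusted to $\mathtt i_0^{\,t\bmod N_{h+1}}$.

The answer to query $t$ is therefore $g(c_t)$, where $g$ belongs to its round and $c_t\in[N_0]$ is obtained from $t\bmod N_{h+1}$ by applying the maps on the path from the root to its leaf.

The window has length $O(N_{h+1}\ell)=O(\sqrt n\,\ell^3)$, which is at most $n$. The words $U_{f_v}$ of height $j$ cost $O(N_{j+1}\ell\,M_h/M_j)=O(M_h/\ell)$ updates in total. Rounds and left adjustments cost $O(M_h)$. So the sequence has $\Theta(M_h)$ operations. The lengths of its parts do not depend on the tables.

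### 7.3 Proof of the lower bound

Fix an algorithm. By taking the majority of constantly many independent copies, assume that each answer is wrong with probability at most $1/2000$. Assume also that the expected total number of probes on our sequence is at most $\ell M_h$, since otherwise we are done.

Let $v$ be a node with parent $a$. Let $W_v$ be the set of cells probed during the segment of $a$ before the segment of $v$ starts. Let $R_v\subseteq W_v$ consist of those probed again during the segment of $v$.

**Lemma 8.** Let $n$ be large and $j<h$. Put $m=M_j$ and $s=\lfloor m/(200\log\ell)\rfloor$. For a uniformly random node $v$ of height $j$, we have $\mathbb E|R_v|>s/10$.

*Proof.* Suppose not.

*Step 1: a good event.* For a query $t$ below $v$, let $x_t\in[N_{j+2}]$ be its colour just before $f_a$ is applied. Call $t$ *isolated* if no other query below $v$ has the same $x_t$, and no other query of its round has the same $c_t$.

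The queries below $v$ have distinct initial colours, since $m\le N_{h+1}$. A random $\beta$-to-one map onto $[N_i]$ merges two given points with probability at most $1/N_i$. Summing over heights, two queries below $v$ share $x_t$ with probability at most $2/N_{j+2}=1/(16m)$. Likewise, two queries of one round share $c_t$ with probability at most $2/N_0=1/(16k)$. So each query is isolated with probability at least $7/8$.

Call an outcome *good* if

1. $|R_v|\le s$;
2. $|W_v|\le10\ell^3m$;
3. at most $m/200$ queries below $v$ are answered wrongly;
4. at least $m/2$ queries below $v$ are isolated.

The parent $a$ is uniform among the nodes of its height, so $\mathbb E|W_v|\le\ell M_{j+1}=\ell^3m$. By Markov's inequality, each of conditions 1–3 fails with probability at most $1/10$, and condition 4 fails with probability at most $1/4$. In particular, the outcome is good with probability at least $1/4$.

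Write $F=f_a$, and let $G$ be the tuple of maps $g$ of the rounds below $v$. Fix $v$, the algorithm's random bits, and all tables other than $F$ and $G$, so that the conditional probability of a good outcome is still at least $1/4$. Then $F$ and $G$ are independent and uniform, and:

- the colours $x_t$ and the memory at the start of $a$'s segment are fixed;
- the colours $c_t$, the set $W_v$, the memory at the start of $v$'s segment, and condition 4 depend only on $F$;
- the operations in $v$'s segment depend only on $G$.

*Step 2: one set of cells serves many hashes.* Draw $F$ and $r$ independent copies $\vec G=(G_1,\dots,G_r)$ of $G$. Let $\mathcal E$ be the event that all pairs $(F,G_i)$ are good and give the same set $R_v$.

If $F$ satisfies condition 2, then for large $n$ the number of subsets of $W_v$ of size at most $s$ is at most
$$(10e\ell^3m/s)^s\le\ell^{4s}\le2^{m/50}.$$
Let $p_F=\Pr_G[(F,G)\text{ is good}]$. For each $F$ there is thus a set $R$ such that, with probability at least $p_F2^{-m/50}$, the pair $(F,G)$ is good and $R_v=R$. By convexity,
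$$\Pr[\mathcal E]\ \ge\ \mathbb E_F\big[(p_F2^{-m/50})^r\big]\ \ge\ 2^{-2r-rm/50}.\tag{1}$$

*Step 3: on $\mathcal E$, few answers are possible.* Let $A(F,\vec G)\in\{0,1\}^{rm}$ list the correct answers below $v$ in all $r$ executions.

Fix $\vec G$. On $\mathcal E$, record the addresses of the common set $R_v$ and their contents at the start of $v$'s segment. This record lets us simulate the segment for every $G_i$. Indeed, a cell probed for the first time in the segment is either recorded or outside $W_v$. In the second case it still has its fixed contents from the start of $a$'s segment.

There are at most $(2^{2\kappa}+1)^s\le2^{3\kappa s}$ records. For large $n$ this is at most $2^{rm/200}$, because $\kappa=O(r)$.

By condition 3, each simulated answer vector differs from the correct one in at most $m/200$ places. The binary entropy of $1/200$ is below $1/16$, so there are at most $2^{m/16}$ error patterns per execution. Hence, on $\mathcal E$, the vector $A(F,\vec G)$ lies in a set that depends only on $\vec G$ and has size at most
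$$\Lambda=2^{rm/200+rm/16}.$$

Put $\mu(y)=\Pr_F[F\text{ satisfies condition 4 and }A(F,\vec G)=y]$. By the Cauchy–Schwarz inequality, $\Pr[\mathcal E\mid\vec G]^2\le\Lambda\sum_y\mu(y)^2$. Let $F'$ be an independent copy of $F$. Averaging over $\vec G$ and using convexity gives
$$\Pr[\mathcal E]^2\le\Lambda\cdot\Pr\big[F\text{ satisfies condition 4 and }A(F,\vec G)=A(F',\vec G)\big].\tag{2}$$

*Step 4: answers rarely collide.* Fix $F$ satisfying condition 4, with set $Y$ of isolated queries. Let $c'_t$ be the final colours under $F'$.

Generate $F'$ as a uniform permutation $\sigma$ of $[N_{j+2}]$ followed by a fixed $\beta$-to-one map. All later maps are also $\beta$-to-one. So $c'_t=c_t$ holds exactly when $\sigma(x_t)$ lies in a prescribed set of size $N_{j+2}/N_0$.

The points $x_t$ for $t\in Y$ are distinct, and there are at most $m\le N_{j+2}/2$ of them. Thus this event has probability at most $2/N_0$, even conditioned on the values of $\sigma$ at the other such points. By a union bound, $c'_t=c_t$ holds for $m/4$ or more queries of $Y$ with probability at most
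$$2^m(2/N_0)^{m/4}=k^{-m/4}=2^{-rm/4}.$$

Otherwise at least $m/4$ queries of $Y$ have $c'_t\ne c_t$. For each round, form the graph on $[N_0]$ with an edge $\{c_t,c'_t\}$ for each such query. If the round has $d$ such queries, the edges touch at least $d$ vertices, since their colours $c_t$ are distinct. There are no loops, so a spanning forest has at least $d/2$ edges.

The answers under $F$ and $F'$ agree only if the round's map $g$ is constant on each edge of this forest. This has probability at most $2^{-d/2}$. The maps are independent across rounds and executions, so all answers agree with probability at most $2^{-rm/8}$.

The probability on the right of (2) is therefore at most $2^{-rm/4}+2^{-rm/8}\le2^{1-rm/8}$. Together with (1), this gives
$$rm\left(\frac18-\frac1{16}-\frac1{200}-\frac1{25}\right)\le4r+1.$$
The bracket equals $7/400$, and $m\ge k$ tends to infinity with $n$. This is a contradiction. ∎

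*Proof of Theorem 3.* Charge each cell of $R_v$ to its first probe in the segment of $v$. The preceding probe of that cell lies in the segment of $v$'s parent, but outside that of $v$. So $v$ is the highest node whose segment contains the charged probe and not the preceding one. Hence no probe is charged twice.

By Lemma 8, the expected number of probes is at least
$$\sum_{j<h}\frac{M_h}{M_j}\cdot\frac1{10}\left\lfloor\frac{M_j}{200\log\ell}\right\rfloor=\Omega\!\left(\frac{hM_h}{\log\ell}\right)=\Omega\!\left(\frac{M_h\log n}{(\log\log n)^2}\right).$$
Some fixed choice of tables attains this bound, and its sequence has $\Theta(M_h)$ operations. ∎

## 8 Related work

The closest work is that of Ganardi, Jachiet, Lohrey and Schwentick [9], which extends the constant-latency aggregation of Tangwongsan, Hirzel and Schneider [20]. Besides the bounds quoted in the introduction, they show that latency $n^{1/2-\varepsilon}$ for a certain deterministic context-free language would refute the online matrix-vector multiplication conjecture. Theorem 1 meets the exponent of that reduction. Since other fine-grained hypotheses have recently been refuted [1], we do not treat this as a proof of optimality. None of our results assumes a conjecture.

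Buckets with logged merges come from [10], where all stacks move in step and elements are retrieved a bucket at a time. Several other ingredients are older. Constant-time infix queries through merging deterministic runs appear in the work of Bojańczyk and Parys [5], and Grez et al. [11] use ranks to keep a forest of runs shallow. Lemma 3 restates Floyd's parser [8] and its local parsability [2]. The exits in Lemma 6 are Cook's summaries of surface configurations [7]. Sharing work among deterministic parses also underlies linear-time substring and suffix recognition [3, 4]. Those algorithms process one given word, whereas Lemma 6 tests an indexed word in arbitrary two-sided contexts without reading it again.

The charging argument of Section 7 is the information transfer method of Pătraşcu and Demaine [18]. Step 2 is a form of cell sampling [17], which Larsen [15] brought to dynamic problems; Weinstein and Yu [21] obtained amortized bounds of the same strength as Larsen's. Clifford, Jalsenius and Sach [6] introduced intervals of unequal lengths to handle one-bit updates, for problems with numerical outputs. In our setting the outputs are single bits too, which is the reason for the random hashes.

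Recently, Kim and Park [13] applied cell-probe bounds to parsing expression grammars. Ko [14] proved a zero-error worst-case bound of $\Omega(\log M/(\log\log M)^2)$ per bit for streaming membership in regular expressions of length $M$. Theorem 3 concerns one fixed deterministic one-counter language, and allows both amortization and errors.

## 9 Conclusions

Constant latency extends from visibly pushdown languages to operator precedence languages, but not to deterministic one-counter languages. All deterministic context-free languages have latency $O(\sqrt n)$.

Two gaps remain. For one counter, a factor $(\log\log n)^2$ separates Theorem 3 from the upper bound of [9], so a small improvement of that bound is not excluded. Our hard sequence also deletes on the right, and says nothing about windows that only move forward. For general deterministic context-free languages, we do not know whether polynomial latency is unconditionally necessary.
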